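\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\re}{Re}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}

\title{The mean length of a Kac lemniscate: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lundberg and Ramachandran proved that the expected length of the curve $\{|p_n|=1\}$, for a complex Gaussian Kac polynomial $p_n$, converges to an explicit integral as the degree grows. We give a short, self-contained proof. Averaging over the constant coefficient yields an exact formula for the mean length. Its integrand is at most $(\E|p_n'|^2)^{1/2}/\E|p_n|^2$, and two elementary inequalities for this ratio justify the passage to the limit. We also show that the limit is $8.802\ldots$, which corrects the decimal value given in their preprint.
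\end{abstract}

\maketitle

\section{Introduction}

The lemniscate of a nonconstant polynomial $p$ is the preimage $\Lambda=\{z\in\C:|p(z)|=1\}$ of the unit circle. We write $|\Lambda|$ for its length. Already for $p(z)=z^2-1$ this length is an elliptic integral, and in higher degree one looks for bounds and averages in place of exact values.

\subsection{The extremal problem}
Erd\H{o}s, Herzog, and Piranian \cite{EHP} conjectured that $z^n-1$ has the longest lemniscate among monic polynomials of degree $n$. That length is $2n+O(1)$. Eremenko and Hayman \cite{EH} settled the case $n=2$, Fryntov and Nazarov \cite{FN} obtained the upper bound $2n+o(n)$, and Tao \cite{Tao} proved the conjecture for large $n$. A computer-assisted proof for all $n$ is presented in a recent preprint of Zhang \cite{Zhang}.

\subsection{The mean length in the Kac ensemble}
Let $\xi,\xi_0,\xi_1,\dots$ be independent standard complex Gaussians, that is, with density $\pi^{-1}e^{-|w|^2}$ with respect to area measure $dA$. The Kac polynomial and its lemniscate are
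\[
p_n(z)=\sum_{k=0}^n \xi_kz^k,\qquad \Lambda_n=\{z\in\C:|p_n(z)|=1\}.
\]
Lundberg and Ramachandran \cite[Theorem 1]{LR} found that, in contrast with the extremal case, the mean length stays bounded and has a limit. Our purpose is to give a simpler proof of their theorem. For $z$ in the open unit disk $\D$, we abbreviate
\[
x=\re z,\qquad u=1-|z|^2 .
\]

\begin{thm}\label{thm:main}
As $n\to\infty$, the expected length $\E|\Lambda_n|$ converges to
\begin{align}
C&=2\int_\D e^{-u}\,\E\Big|z+\frac{\xi}{\sqrt u}\Big|\,dA(z)\label{eq:C1}\\
&=\sqrt\pi\int_\D e^{-u}\Big[\frac{e^{-x^2u}}{\sqrt u}+\sqrt\pi\,x\erf(x\sqrt u)\Big]\,dA(z).\label{eq:C2}
\end{align}
Numerically, $8.802<C<8.803$.
\end{thm}

The integral \eqref{eq:C2} is exactly the one that defines the constant in \cite{LR}. The October 2016 arXiv version of that paper, to which all our comparisons refer, evaluates it as approximately $8.3882$. Section \ref{sec:value} shows that this decimal is incorrect. The convergence and the integral formula are unaffected.

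\subsection{Remarks}
The proof in \cite{LR}, the only earlier one we know, follows the approach of Lerario and Lundberg \cite{LL} to random rational lemniscates. It applies Crofton's formula, then the Kac--Rice formula on each line, and arrives at an integrand involving the error function and a covariance determinant. The two terms of that integrand are put in closed form and dominated separately on the regions $|z|<1$, $1<|z|<2$, and $|z|>2$.

We keep the plan of taking a limit in an exact integral, along with the covariances $a,b,c$ of \cite{LR}, and shorten both steps. First, we parametrize the lemniscate by the unit circle and integrate out $\xi_0$. This uses only a change of variables, so neither integral geometry nor a Kac--Rice theorem is needed. Second, we leave the Gaussian expectation in the resulting formula unevaluated and bound the whole integrand by $\sqrt c/a$. All the estimates then reduce to
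\[
c\le 2a^3\qquad\text{and}\qquad c\le n^2a,
\]
which follow by comparing coefficients, together with the inequality of arithmetic and geometric means. No finite geometric sum has to be evaluated or differentiated.

The tools in the first step are known. The length identity \eqref{eq:length} is classical; see \cite{Tao} for formulas of this kind. Solving for the lowest coefficients of a random polynomial and changing variables is the method used by G\"otze, Koleda, and Zaporozhets \cite{GKZ} to compute correlations of zeros. The resulting formula \eqref{eq:formula} is of Kac--Rice type; see \cite{AAL} for the general theory, which we do not use.

\subsection{Outline}
Section \ref{sec:formula} derives the exact formula and the bound on its integrand. Section \ref{sec:kac} proves convergence to \eqref{eq:C1}. Section \ref{sec:value} concerns only the constant: it converts \eqref{eq:C1} into \eqref{eq:C2} and evaluates it.

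\section{A formula for the mean length}\label{sec:formula}

Fix $n\ge1$ and write $p=p_n=\xi_0+q$. The polynomial $q$ is independent of $\xi_0$, is almost surely nonconstant, and satisfies $q'=p'$.

\subsection{Averaging over the constant coefficient}
Away from its finitely many critical values, a nonconstant polynomial $f$ has local inverse branches, which multiply length by $1/|f'|$ and area by $1/|f'|^2$. Hence
\begin{align}
\big|\{|f|=1\}\big|&=\int_0^{2\pi}\sum_{z:\,f(z)=e^{i\theta}}\frac{1}{|f'(z)|}\,d\theta,\label{eq:length}\\
\int_\C\ \sum_{z:\,f(z)=w}g(z)\,dA(w)&=\int_\C g\,|f'|^2\,dA\qquad(g\ge0\text{ Borel}).\label{eq:area}
\end{align}
Critical points are omitted from all such sums. Every integrand in this section is nonnegative, so the order of integration may be changed freely.

Since $e^{-i\theta}p$ has the same law as $p$, the sum in \eqref{eq:length} for $f=p$ has the same expectation for every $\theta$. Also, $p(z)=1$ means $q(z)=1-\xi_0$. Integrating first over $w=1-\xi_0$ and applying \eqref{eq:area} to $f=q$, we obtain
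\begin{equation}\label{eq:average}
\begin{aligned}
\E|\Lambda_n|=2\pi\,\E\sum_{z:\,p(z)=1}\frac1{|p'(z)|}
&=2\,\E\int_\C\ \sum_{z:\,q(z)=w}\frac{e^{-|1-w|^2}}{|q'(z)|}\,dA(w)\\
&=2\int_\C\E\Big[|q'(z)|\,e^{-|1-q(z)|^2}\Big]\,dA(z).
\end{aligned}
\end{equation}

\subsection{Gaussian regression}
Fix $z$ and set
\[
a=\E|p(z)|^2,\qquad b=\E\,p'(z)\overline{p(z)},\qquad c=\E|p'(z)|^2,\qquad \sigma=\sqrt{c-|b|^2/a}.
\]
The constant term of $p$ ensures that $a\ge1$. The variables $p(z)$ and $p'(z)-(b/a)p(z)$ are orthogonal complex linear combinations of the $\xi_k$. They are therefore independent, and the second has the law of $\sigma\xi$.

Consider the finite measure $B\mapsto\E\big[|p'(z)|\mathbf 1_{\{p(z)\in B\}}\big]$ on $\C$. We compute its density at $w$ in two ways, by integrating out $\xi_0$ and by using the independence just noted:
\begin{equation}\label{eq:density}
\frac1\pi\,\E\Big[|q'(z)|\,e^{-|w-q(z)|^2}\Big]=\frac{e^{-|w|^2/a}}{\pi a}\,\E\Big|\frac ba\,w+\sigma\xi\Big| .
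\end{equation}
Both sides are continuous in $w$ by dominated convergence, so the equality holds at every $w$, and in particular at $w=1$. This gives the result on which the proof rests.

\begin{thm}\label{thm:formula}
For every $n\ge1$,
\begin{equation}\label{eq:formula}
\E|\Lambda_n|=2\int_\C h_n\,dA,\qquad\text{where}\quad h_n(z)=\frac{e^{-1/a}}{a}\,\E\Big|\frac ba+\sigma\xi\Big|\le\frac{\sqrt c}{a}.
\end{equation}
\end{thm}

\begin{proof}
The identity is \eqref{eq:average} combined with \eqref{eq:density} at $w=1$. For the inequality, Cauchy--Schwarz and $a\ge1$ give
\[
\Big(\E\Big|\frac ba+\sigma\xi\Big|\Big)^2\le\frac{|b|^2}{a^2}+\sigma^2\le\frac{|b|^2}{a}+\sigma^2=c.\qedhere
\]
\end{proof}

\section{Passing to the limit: proof of Theorem \ref{thm:main}}\label{sec:kac}

With $s=|z|^2$, the covariances are
\[
a=\sum_{k=0}^n s^k,\qquad b=\bar z\sum_{k=1}^n ks^{k-1},\qquad c=\sum_{k=1}^n k^2s^{k-1}.
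\]

\emph{Outside the disk.} Termwise, $c\le n^2a$. The inequality of arithmetic and geometric means gives $a\ge(n+1)|z|^n$. Thus $h_n\le n/\sqrt a\le\sqrt n\,|z|^{-n/2}$, and for $n>4$,
\[
\int_{|z|\ge1}h_n\,dA\le\frac{4\pi\sqrt n}{n-4}\longrightarrow0 .
\]

\emph{Inside the disk.} For $1\le k\le n$, the coefficient of $s^{k-1}$ in $a^3$ is $\binom{k+1}{2}\ge k^2/2$, so $c\le2a^3$. Thus
\[
h_n\le\sqrt{2a}\le\sqrt{2/u},
\]
and the last function is integrable on $\D$. For fixed $z\in\D$, summing the infinite series gives
\[
a\to\frac1u,\qquad b\to\frac{\bar z}{u^2},\qquad c\to\frac{1+|z|^2}{u^3},\qquad\text{and hence}\quad\sigma^2\to\frac1{u^3}.
\]
Since $\E|\alpha+\beta\xi|$ is continuous in $(\alpha,\beta)$, it follows that
\[
h_n(z)=e^{-1/a}\,\E\Big|\frac b{a^2}+\frac\sigma a\,\xi\Big|\longrightarrow e^{-u}\,\E\Big|\bar z+\frac\xi{\sqrt u}\Big| .
\]
We may replace $\bar z$ by $z$, because $\bar\xi$ has the law of $\xi$. By Theorem \ref{thm:formula} and dominated convergence on $\D$, the mean length $\E|\Lambda_n|$ converges to \eqref{eq:C1}. \qed

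\section{The value of the constant}\label{sec:value}

\subsection{The error function form: proof of \eqref{eq:C2}}
The average of $|\re(e^{i\theta}w)|$ over $\theta$ is $\frac2\pi|w|$. Apply this to $w=z+\xi/\sqrt u$. Rotating $z$ and $\xi$ simultaneously preserves $u$, area, and the law of $\xi$, so \eqref{eq:C1} becomes
\begin{equation}\label{eq:phi}
C=\pi\int_\D e^{-u}\,\E\Big|x+\frac{\re\xi}{\sqrt u}\Big|\,dA=\sqrt\pi\int_\D\frac{e^{-u}}{\sqrt u}\,\phi(x\sqrt u)\,dA,
\end{equation}
where $\phi(m)=\sqrt\pi\,\E|m+\re\xi|=\int_{\mathbb R}|m+t|\,e^{-t^2}\,dt$. We have $\phi(0)=1$ and $\phi'(m)=\sqrt\pi\erf m$. Therefore $\phi(m)=e^{-m^2}+\sqrt\pi\,m\erf m$, and \eqref{eq:phi} is \eqref{eq:C2}.

\subsection{Numerical bounds}
Since $\phi''(m)=2e^{-m^2}$ lies between $2-2m^2$ and $2-2m^2+m^4$, two integrations give
\[
0\le\phi(m)-\Big(1+m^2-\frac{m^4}6\Big)\le\frac{m^6}{30}.
\]
In \eqref{eq:phi}, put $\theta=\arg z$, so that $dA=\frac12\,du\,d\theta$ and $m^2=x^2u=u(1-u)\cos^2\theta$. The averages of $\cos^2\theta$, $\cos^4\theta$, $\cos^6\theta$ are $\frac12$, $\frac38$, $\frac5{16}$. Setting $I_k=\int_0^1e^{-u}u^{k-1/2}(1-u)^k\,du$ and using $u(1-u)\le\frac14$, we get
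\[
0\le\frac{C}{\pi^{3/2}}-\Big(I_0+\frac{I_1}2-\frac{I_2}{16}\Big)\le\frac{I_3}{96}\le\frac{I_2}{384}.
\]
Here $I_0=\sqrt\pi\erf(1)=1.49364826\ldots$, and integration by parts gives
\[
I_1=\frac3{2e}-\frac{I_0}4=0.178407\ldots,\qquad I_2=\frac{57I_0}{16}-\frac{115}{8e}=0.032854\ldots.
\]
Hence $1.58079<C/\pi^{3/2}<1.58089$. As $\pi^{3/2}=5.56832\ldots$, we conclude that $8.802<C<8.803$, which is the last assertion of Theorem \ref{thm:main}. \qed

\end{document}
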